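\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\txi}{{\tilde\xi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Stability of planar radiative Lax shocks]{A short proof of the multi-dimensional stability of planar radiative Lax shocks}
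\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Nguyen's theorem that small planar Lax shocks of hyperbolic--elliptic coupled systems are nonlinearly stable in dimensions $d\ge2$ under the uniform Evans condition. The resolvent is estimated by an energy identity and Cramer's rule, and the effect of glancing modes is bounded by the length of an algebraic curve. No pointwise Green kernel, normal form or Kreiss symmetrizer is constructed. As a by-product, the hypotheses of constant multiplicity and on the glancing set are removed with no loss in the rates of decay.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the system
\begin{equation}\label{sys}
u_t+\sum_{j=1}^d f_j(u)_{x_j}+L\Div q=0,\qquad -\nabla\Div q+q+\nabla g(u)=0,
\end{equation}
where $x=(x_1,\tilde x)\in\RR^d$, $d\ge2$, $u\in\RR^n$, $q\in\RR^d$, the function $g$ is scalar, and $L\in\RR^n$ is constant. Systems of this form model a radiating gas \cite{Ham}.

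Their shock profiles were studied by Kawashima and Nishibata \cite{KN} for the Burgers flux and by Lattanzio, Mascia and Serre \cite{LMS} for systems. One-dimensional stability was proved in \cite{KN,LMNPZ,NPZ}. Nguyen \cite{N} then showed that a small planar profile satisfying the uniform Evans condition is stable under multi-dimensional perturbations. Our purpose is to give a simpler proof of that theorem. We begin with its setting.

\subsection{Shock profiles}
The shock speed is normalized to zero.

\medskip
{\bf (S1)} The matrix $df_1(u)$ has real simple eigenvalues $\lambda_1<\dots<\lambda_n$, and $u_\pm$ form an $m$-Lax shock: $f_1(u_+)=f_1(u_-)$, $\lambda_m(u_+)<0<\lambda_{m+1}(u_+)$ and $\lambda_{m-1}(u_-)<0<\lambda_m(u_-)$.

\medskip
{\bf (S2)} The $m$th field is genuinely nonlinear, and $l_mL\,dg\,r_m>0$ at $u_\pm$, where $l_m,r_m$ are left and right eigenvectors with $l_mr_m=1$.

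\medskip
As in \cite{N}, we are given a stationary solution $(U,Q)(x_1)$ of \eqref{sys}, with $Q=(Q^1,0,\dots,0)$, such that for some $\eta>0$
\begin{equation}\label{profile}
|\partial_{x_1}^k(U-u_\pm,Q)|\le Ce^{-\eta|x_1|},\qquad \pm x_1\ge0,\quad 0\le k\le s+1,
\end{equation}
with $s$ as in (H0) below. See \cite{LMS,NPZ} for existence. We assume:

\medskip
{\bf (S3)} $\lambda_m(U(x_1))$ vanishes only at $x_1=0$, and to first order there.

\medskip
\emph{Small amplitude} means, as in \cite[Proposition 5.1]{N}, that $\eps:=\|U-u_+\|_{W^{1,\infty}}$ is small in terms of the bounds on the coefficients and the constants in the hypotheses at $u_+$. In particular, along the profile we have $l_mL\,dg\,r_m>0$ and $\lambda_j\neq0$ for $j\ne m$.

\subsection{Structural assumptions}
These are symmetrizability, the Kawashima--Shizuta condition, and regularity.

\medskip
{\bf (A1)} In a neighborhood of the profile and its end states there is a symmetric positive definite $A_0(u)$ such that every $A_0\,df_j$ is symmetric and $A_0L\,dg$ is positive semi-definite.

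\medskip
{\bf (A2)} For $\xi\in\RR^d\setminus\{0\}$, the kernel of $L\,dg(u_\pm)$ contains no eigenvector of $\sum_j\xi_jdf_j(u_\pm)$.

\medskip
{\bf (H0)} For an integer $s\ge[(d-1)/2]+4$, we have $f_j,g,A_0\in C^{s+1}$, and the derivatives of order $s+1$ of $f_j$ and $g$ are locally Lipschitz.

\medskip
Two further hypotheses are made in \cite{N}: constant multiplicity of the characteristics (H1), and a structural condition on the glancing set (H2). We assume neither.

\subsection{The Evans function condition}
For a solution $(\tilde u,\tilde q)$ of \eqref{sys}, put $u=\tilde u-U$. The elliptic equation gives
\begin{equation}\label{q}
\tilde q-Q=-\nabla(1-\Delta)^{-1}\big(g(U+u)-g(U)\big),
\end{equation}
and hence
\begin{equation}\label{pert}
u_t+\sum_j\big(f_j(U+u)-f_j(U)\big)_{x_j}+L\big(1-(1-\Delta)^{-1}\big)\big(g(U+u)-g(U)\big)=0.
\end{equation}
With $A_j=df_j(U)$ and $B=dg(U)$, the linearized operator is
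\[
\cL u=-\sum_j(A_ju)_{x_j}-L(Bu-w),\qquad w=(1-\Delta)^{-1}(Bu).
\]
Let $\cL_\txi$ be its Fourier transform in $\tilde x$. Write $\zeta=(\lambda,\txi)=\rho\hat\zeta$ with $\rho=|\zeta|$, and set
\[
\Omega_R=\{\zeta:\ \re\lambda\ge0,\ 0<\rho\le R\}.
\]
The Evans function $D(\zeta)$ of $\lambda-\cL_\txi$ is defined in \eqref{evans}. The uniform Evans condition asks that, on $\re\lambda\ge0$, it vanish to exactly first order at $\rho=0$ in every direction $\hat\zeta$, and nowhere else. The set of directions is compact, and we state the condition in the form in which it is applied in \cite[proof of Proposition 3.4]{N}; see also Remark \ref{rem:D}.

\medskip
{\bf (D)} For every $R$ there is $c_R>0$ such that $|D(\zeta)|\ge c_R\,\rho$ on $\Omega_R$.

\subsection{Main result}

\begin{theorem}\label{main}
Let $d\ge2$, and let $(U,Q)$ be a small-amplitude profile satisfying {\rm(S1)--(S3), (A1), (A2), (H0)} and {\rm(D)}. If $E_0:=\|\tilde u_0-U\|_{L^1\cap H^s}$ is sufficiently small, then the solution of \eqref{sys} with data $\tilde u_0$ is global, and for $2\le p\le\infty$
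\begin{align}
\|\tilde u(t)-U\|_{H^s}+\|\tilde q(t)-Q\|_{H^{s+1}}&\le CE_0(1+t)^{-\frac{d-1}4},\label{mainHs}\\
\|\tilde u(t)-U\|_{L^p}+\|\tilde q(t)-Q\|_{W^{1,p}}&\le CE_0(1+t)^{-\frac{d-1}2(1-\frac1p)},\label{mainLp}
\end{align}
with an additional factor $\log(2+t)$ on the right of \eqref{mainLp} when $d=2$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{N} without (H1) and (H2), with the threshold for $s$ lowered by one, with a logarithm in place of $t^\epsilon$ for $d=2$, and with a better $H^{s+1}$ rate for $\tilde q$ when $d\ge3$.

One point of regularity should be noted. The Lipschitz clause in (H0) is not listed in \cite{N}. However, the $H^s$ energy estimate, there as here, meets the term $(d^{s+1}f_1(U+u)-d^{s+1}f_1(U))(U',\dots,U')$ and needs it to be $O(|u|)$, so we have made the clause explicit. If only $C^{s+1}$ is assumed, with $s\ge[(d-1)/2]+5$ as in \cite{N}, then Theorem \ref{main} applies with $s-1$. It gives \eqref{mainLp} unchanged and \eqref{mainHs} with one derivative less.
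\end{remark}

The proof in \cite{N} builds the resolvent kernel pointwise. From Zumbrun \cite{Z1,Z2} it imports the classification of slow modes, the diagonalization of glancing blocks, and the expansion of $D$ in terms of the Lopatinski determinant. From \cite{NPZ} it imports a reduction of the flow at the singular point $x_1=0$.

For viscous shocks there is a second route, through Kreiss symmetrizers \cite{GMWZ1}. It either requires (H2) or loses a factor $t^{1/4}$ \cite{N1}, and the same alternative appears in the recent work \cite{SZ}. The energy method of \cite{HX} needs no spectral assumption, but concerns the Navier--Stokes--Fourier equations in $\RR^3$.

We replace these constructions by three observations.
\begin{enumerate}
\item At each end state, an explicit quadratic form is monotone along solutions of the eigenvalue equation. Together with (A2), this gives the half-line estimates without separating any modes.
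\item Near $x_1=0$, the sonic component can be integrated inward in $L^1$. The three pieces of the solution are then matched by a linear system whose determinant is $D$, so (D) is used directly, through Cramer's rule.
\item Glancing modes enter only through the supremum $\gamma$ of a constant-coefficient kernel, and $\gamma$ is needed only on average in $\im\lambda$. The dangerous spectral projections are bounded by the speed of the corresponding eigenvalues. The average is therefore controlled by the length of an algebraic curve.
\end{enumerate}

Several ingredients are borrowed. The variable $w$ is the integrated variable of \cite{LMS}. Comparison with a dissipative boundary condition comes from \cite{GMWZ2}, and conjugation to constant coefficients from \cite{MZ}. The auxiliary problem for derivative sources is a device of Kreiss and Kreiss \cite{KK}; see also \cite{GMWZ1}. Bounding an arc length by counting intersections is the idea behind Spijker's lemma in the Kreiss matrix theorem \cite{Sp,WT}. The compensating matrix is that of Shizuta and Kawashima \cite{SK}; for explicit formulas see \cite{Hu}. The parabolic contour, the damping estimate and the final iteration follow the scheme of \cite{Z1,Z2,N}.

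Section \ref{s:ode} solves the resolvent equation on three intervals and defines $D$. Section \ref{s:res} proves the resolvent bounds and Section \ref{s:damp} the damping estimates. Sections \ref{s:sg} and \ref{s:nl} deduce linear and nonlinear decay.

\section{Resolvent solutions and the Evans function}\label{s:ode}

In this section and the next we write $x$ for $x_1$ and fix $R\ge1$. Constants may depend on $R$ and on the profile, but not on $\zeta\in\Omega_R$. With $A^\txi=\sum_{j\ge2}\xi_jA_j$, the equation $(\lambda-\cL_\txi)u=h$ is the following system for $W=(u,w,y)\in\CC^{n+2}$:
\begin{equation}\label{ode}
(A_1u)'+(\lambda+iA^\txi)u+L(Bu-w)=h,\qquad w'=y,\qquad y'=(1+|\txi|^2)w-Bu.
\end{equation}
For $x\ne0$ it reads $W'=\A(x,\zeta)W+(A_1^{-1}h,0,0)$. The matrix $\A(x,\zeta)$ converges exponentially to limits $\A_\pm(\zeta)$ as $x\to\pm\infty$.

\subsection{The limiting systems}
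In this subsection all coefficients are frozen at one of the end states, $\A$ stands for $\A_\pm(\zeta)$, and $A(\xi)=\sum_{j=1}^d\xi_jA_j$.

\begin{lemma}\label{rankone}
For $\xi\neq0$, the eigenvalues of $A(\xi)$ are real and simple. After multiplying $A_0$ by a positive constant, $A_0L=B^\top$. Moreover,
\begin{equation}\label{hautus}
(|\lambda|+|\xi|)|u|\le C\big(|(\lambda+iA(\xi))u|+|\xi||Bu|\big),\qquad \lambda\in\CC,\ \xi\in\RR^d,\ u\in\CC^n.
\end{equation}
\end{lemma}

\begin{proof}
By (A1), $A(\xi)$ is diagonalizable over $\RR$. An eigenspace of dimension two or more would meet $\ker B$ nontrivially, contrary to (A2).

The linear forms $u\mapsto u\cdot A_0L$ and $u\mapsto Bu$ are nonzero by (A2) and have nonnegative product by (A1). They are therefore positive multiples of each other.

Finally, both sides of \eqref{hautus} are homogeneous of degree one in $(\lambda,\xi)$ and in $u$. By (A2), the right side does not vanish on the product of the unit spheres.
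\end{proof}

Define a Hermitian matrix $S$ and a linear map $\cC$ by
\[
W^*SW=\tfrac12u^*A_0A_1u-\re(w\bar y),\qquad \cC W=(Bu-w,\ y,\ |\txi|w).
\]
Along a solution of $W'=\A W$, the relation $A_0L=B^\top$ gives
\begin{align*}
(\tfrac12u^*A_0A_1u)'&=-(\re\lambda)\,u^*A_0u-\re\big((Bu-w)\overline{Bu}\big),\\
-\re(w\bar y)'&=-|y|^2-|\txi|^2|w|^2+\re\big((Bu-w)\bar w\big).
\end{align*}
Adding these identities, we obtain
\begin{equation}\label{mono}
S\A+\A^*S\le-\cC^*\cC .
\end{equation}

We also have
\begin{equation}\label{obs}
(\rho+|\xi_1|)|W|\le C\big(|(i\xi_1-\A)W|+|\cC W|\big),\qquad\xi_1\in\RR .
\end{equation}
For large $|\xi_1|$ this holds because $\A$ is bounded. For bounded $\xi_1$, let $e$ denote the sum in parentheses and let $\xi=(\xi_1,\txi)$. The second component of $(i\xi_1-\A)W$ is $i\xi_1w-y$. Hence $|\xi||w|\le Ce$, and so $|\xi||Bu|\le Ce$. The first component gives $|(\lambda+iA(\xi))u|\le Ce$. Now \eqref{hautus} bounds $(\rho+|\xi_1|)|u|$, and $|w|+|y|\le C|u|+2e$. This proves \eqref{obs}.

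An eigenvector of $\A$ with imaginary eigenvalue satisfies $\cC W=0$ by \eqref{mono}, which \eqref{obs} forbids. Thus $\partial_x-\A_\pm$ has an exponentially decaying fundamental solution $G_\pm(x,\zeta)$ for each $\zeta\in\Omega_R$. We set
\begin{equation}\label{gamma}
\gamma(\zeta)=1+\max_\pm\sup_{x\in\RR}|G_\pm(x,\zeta)|.
\end{equation}

\begin{lemma}\label{half}
Let $\zeta\in\Omega_R$, and consider $W'=\A_\pm W+F$ on $\pm x\ge0$.

{\rm(a)} The $L^2$ solutions with $F=0$ form a space of dimension $n-m+1$ on the right and $m$ on the left. They satisfy $\rho\|W\|_{L^2}\le C|W(0)|$.

{\rm(b)} If $F\in L^2$, there is a solution with $|W(0)|+\rho\|W\|_{L^2}\le C\rho^{-1}\|F\|_{L^2}$.

{\rm(c)} If $F\in L^1$, there is a solution with $|W(0)|+\rho\|W\|_{L^2}\le C\gamma\|F\|_{L^1}$.
\end{lemma}

\begin{proof}
We treat $x\ge0$. The other case follows on changing the signs of $x$, $\A$ and $S$. For a solution in $H^1$ or $W^{1,1}$, integration of \eqref{mono} gives
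\begin{equation}\label{energy}
\|\cC W\|_{L^2}^2\le W(0)^*SW(0)+C\int_0^\infty|F||W|\,dx.
\end{equation}
Extend $W$ and $F$ by zero and take Fourier transforms, so that $(i\xi_1-\A)\hat W=\hat F+W(0)$. The function $\rho/(\rho+|\xi_1|)$ is bounded in $L^2\cap L^\infty(d\xi_1)$, so \eqref{obs} yields
\begin{equation}\label{obs2}
\rho\|W\|_{L^2}\le C\big(\|\cC W\|_{L^2}+|W(0)|+\|F\|_{L^j}\big),\qquad j=1,2.
\end{equation}

The estimate in (a) follows from \eqref{energy} and \eqref{obs2} with $F=0$. By \eqref{mono}, $S\ge0$ on the stable subspace of $\A$ and $S\le0$ on the unstable subspace. Since $S$ is invertible, their dimensions are at most the numbers of positive and of negative eigenvalues of $S$. The dimensions add up to $n+2$, so equality holds. The signature of $S$ is that of the eigenvalues of $A_1$, with one more sign of each kind. Now (S1) gives the dimensions in (a).

It also follows that the negative spectral subspace of $S$ is a complement of the stable subspace. For (b), add a decaying homogeneous solution to $G_+*F$ so that $W(0)$ lies in that complement. Then \eqref{energy} and \eqref{obs2} give
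\[
|W(0)|^2+\rho^2\|W\|_{L^2}^2\le C\|F\|_{L^2}\|W\|_{L^2}+C\|F\|_{L^2}^2,
\]
and Young's inequality concludes.

For (c), take $W=G_+*F$. Then $\|W\|_{L^\infty}\le\gamma\|F\|_{L^1}$, and we apply \eqref{energy} and \eqref{obs2} again.
\end{proof}

We record the spectrum at $\zeta=0$. The kernel of $\A_\pm(0)$ is the $n$-dimensional space $\{w=Bu,\ y=0\}$. For an eigenvalue $\mu\ne0$, the equations reduce to $u=\mu A_1^{-1}Lw$, $y=\mu w$ and
\begin{equation}\label{fast}
\mu^2+(BA_1^{-1}L)\mu-1=0.
\end{equation}
Thus $\A_\pm(0)$ is diagonalizable of rank two, with one positive and one negative eigenvalue. We call these two simple eigenvalues, and their continuations to small $\rho$, \emph{fast}.

\subsection{Solutions near the singular point}
Let $v_j=l_j(U)u$ be the characteristic components of $u$. Put $v=v_m$, $a=\lambda_m(U)$, and
\[
Y=\big((\lambda_j(U)v_j)_{j\ne m},\,w,\,y\big)\in\CC^{n+1}.
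\]
Then \eqref{ode} takes the form
\begin{equation}\label{local}
(av)'+\beta v=b_1Y+h_1,\qquad Y'=b_2Y+b_3v+h_2,
\end{equation}
with bounded coefficients and $|h_1|+|h_2|\le C|h|$. Since $l_mA^\txi r_m$ is real,
\[
\re\beta=\re\lambda+l_mLBr_m+O(|a|)\ge\beta_0>0
\]
near $x=0$. By (S1) and (S3), $xa(x)<0$ for $x\ne0$. For an integrable distribution solution of \eqref{local}, $av$ and $Y$ are absolutely continuous, so $W$ has pointwise values for $x\ne0$.

\begin{lemma}\label{sing}
There is $\ell>0$ with the following property on $I=[-\ell,\ell]$. Let $\zeta\in\Omega_R\cup\{0\}$ and $h_1,h_2\in L^1(I)$, and prescribe $W(\ell)\in\CC^{n+2}$ and $v(-\ell)\in\CC$. Then \eqref{local} has a unique solution $W\in L^1(I)$, and
\[
\|W\|_{L^1(I)}+|W(-\ell)|\le C\big(|W(\ell)|+|v(-\ell)|+\|(h_1,h_2)\|_{L^1(I)}\big).
\]
\end{lemma}

\begin{proof}
Consider first $(av)'+\beta v=k\in L^1(I)$ with $v(\pm\ell)$ given. This is a regular equation on each side of $0$, and we solve it inward from $\pm\ell$. On $x>0$ we have $|av|'\ge\beta_0|v|-|k|$, and on $x<0$ we have $|av|'\le-\beta_0|v|+|k|$. Hence
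\[
\beta_0\|v\|_{L^1(I)}\le|av|(\ell)+|av|(-\ell)+\|k\|_{L^1(I)}.
\]
So $(av)'$ is integrable on each side, and $av$ has one-sided limits at $0$. These limits vanish, because $v\in L^1$ and $|a|\le C|x|$. Thus $v$ is a distribution solution on all of $I$, and it is the only integrable one.

Given $Y\in C(I)$, solve the first equation of \eqref{local} in this way, and map $Y$ to
\[
Y(\ell)-\int_x^\ell(b_2Y+b_3v+h_2),
\]
where $Y(\ell)$ is the prescribed value. As $\|b_1Y\|_{L^1(I)}\le C\ell\|Y\|_{L^\infty}$, this affine map has Lipschitz constant $O(\ell)$ on $C(I)$. For small $\ell$ it is a contraction, and the lemma follows.
\end{proof}

\subsection{The Evans function}
On $x\ge\ell$ we use the conjugation lemma of M\'etivier and Zumbrun \cite{MZ}. It states that, for $\zeta$ near any given $\zeta_0$, there is a matrix $P(x,\zeta)$, smooth in $\zeta$ and bounded together with its inverse, such that $W=P\widetilde W$ transforms $W'=\A W+F$ into $\widetilde W'=\A_+\widetilde W+P^{-1}F$.

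We recall the proof. With $P=\mathrm{Id}+X$, the requirement is
\[
X'-[\A_+,X]=(\A-\A_+)(\mathrm{Id}+X).
\]
Choose $\eta'\in(0,\eta)$ so that no eigenvalue of $X\mapsto[\A_+(\zeta_0),X]$ has real part $-\eta'$. The left side then has a right inverse on $e^{-\eta'x}L^\infty(x_0,\infty)$, bounded uniformly in $x_0$. For large $x_0$ the equation is solved by contraction, and $P$ is extended to $x\ge\ell$ by the linear flow.

The same holds on $x\le-\ell$. Finitely many neighborhoods cover $\overline{\Omega_R}$, and one of them contains all small $\zeta$. Therefore \emph{Lemma \ref{half} holds for the variable-coefficient system on $\pm x\ge\ell$}, with $W(\pm\ell)$ in place of $W(0)$.

Let the columns of $\Phi^\pm$ be a basis of the homogeneous $L^2$ solutions on $\pm x\ge\ell$, orthonormal at $x=\pm\ell$. Continue $\Phi^+$ to $I$ by Lemma \ref{sing}, with $v(-\ell)=0$. Let $\Xi$ be the homogeneous solution on $I$ with $W(\ell)=0$ and $v(-\ell)=1$. These are $(n-m+1)+1+m=n+2$ columns, and we define
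\begin{equation}\label{evans}
\cM(\zeta)=(\Phi^+,\ \Xi,\ \Phi^-)\big|_{x=-\ell},\qquad D(\zeta)=\det\cM(\zeta).
\end{equation}
The matrix $\cM$ is bounded on $\Omega_R$, and $|D|$ does not depend on the choice of orthonormal bases.

\begin{remark}\label{rem:D}
Up to normalization, $D$ is the function $D_-$ of \cite[Section 2.4]{N}. The unknowns there are $(v_1,\dots,v_n,-y,(1+|\txi|^2)w)$. Our $\Xi$ vanishes for $x>0$ and is the fast mode at the singular point used there. Any other continuation of $\Phi^+$ through $x=0$ differs from ours by multiples of $\Xi$, which leaves the determinant unchanged. Changing $\ell$ or the point of evaluation multiplies $|D|$ by a factor bounded above and below on $\Omega_R$.

Finally, the uniform Evans condition refers, as in \cite{Z1}, to bases that extend continuously in $(\hat\zeta,\rho)$ up to $\rho=0$. It says that $\rho^{-1}D_-$ has no zero on this compact set. Such bases are bounded, so $|D_-|\le C|D|$. Hence the hypothesis of \cite{N} implies (D).
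\end{remark}

\section{Resolvent bounds in bounded-frequency regions}\label{s:res}

We work with the norm
\[
\|u\|_Z=\|u\|_{L^1(I)}+\|u\|_{L^2(\RR\setminus I)},
\]
which allows sources that are merely integrable at the singular point.

\subsection{General sources}

\begin{proposition}\label{res}
Let $\zeta\in\Omega_R$, and let $u\in Z$ solve $(\lambda-\cL_\txi)u=h$ in the sense of distributions. Then
\[
\|u\|_Z\le C\rho^{-2}\|h\|_Z\qquad\text{and}\qquad\|u\|_Z\le C\gamma\rho^{-1}\|h\|_{L^1}.
\]
\end{proposition}

\begin{proof}
Let $\cH$ be either $\rho^{-1}\|h\|_Z$ or $\gamma\|h\|_{L^1}$. We must show that $\|u\|_Z\le C\cH/\rho$.

Let $W^\pm$ be the particular solutions on $\pm x\ge\ell$ from Lemma \ref{half}(b) or (c). Let $W^0$ solve \eqref{ode} on $I$ with $W^0(\ell)=W^+(\ell)$ and $v(-\ell)=0$. These three functions have boundary values $O(\cH)$, and together they have $Z$ norm $O(\cH/\rho)$.

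For $c=(c^+,c^0,c^-)\in\CC^{n+2}$, define
\[
W[c]=\begin{cases}\Phi^+c^+,&x>\ell,\\ \Phi^+c^++\Xi c^0,&x\in I,\\ -\Phi^-c^-,&x<-\ell.\end{cases}
\]
By Lemmas \ref{half}(a) and \ref{sing}, $\|W[c]\|_Z\le C|c|/\rho$. The solution $W=(u,w,w')$ belongs to $Z$, so it is the sum of the particular solutions and some $W[c]$. Continuity at $x=-\ell$ gives
\begin{equation}\label{match}
\cM c=W^-(-\ell)-W^0(-\ell)=O(\cH).
\end{equation}
If $\rho$ is bounded away from zero, (D) gives $|c|\le C\cH$, and we are done.

For small $\rho$ we claim that there is a vector $e\in\CC^{n+2}$ with
\begin{equation}\label{e}
C^{-1}\le|e|\le C,\qquad|\cM e|\le C\rho,\qquad\|W[e]\|_Z\le C.
\end{equation}
The translation mode $\bar W=(U',-Q^1,-(Q^1)')$ solves \eqref{ode} with $\zeta=0$ and $h=0$. Also $\bar W(\ell)\ne0$, since $U$ is not constant on $x>0$. As $\bar W$ decays at $\pm\infty$, it is conjugate on each half-line to a fast mode of $\A_\pm(0)$. The fast eigenvalues, their eigenvectors and the conjugators are smooth in $\zeta$. Hence there are homogeneous solutions $\phi^\pm$ on $\pm x\ge\ell$ with
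\[
\|\phi^\pm\|_{L^2}\le C,\qquad\phi^\pm(\pm\ell)=\bar W(\pm\ell)+O(\rho).
\]
Choose $e$ so that $W[e]=\phi^\pm$ on $\pm x>\ell$ and $e^0=\bar v(-\ell)$, where $\bar v$ is the $v$-component of $\bar W$. On $I$, the difference $W[e]-\bar W$ solves \eqref{local} with sources and data of size $O(\rho)$. By Lemma \ref{sing} it is $O(\rho)$ at $x=-\ell$. This proves \eqref{e}.

Let $e_2,\dots,e_{n+2}$ be an orthonormal basis of $e^\perp$. The matrix
\[
(\rho^{-1}\cM e,\ \cM e_2,\dots,\cM e_{n+2})
\]
is bounded. Its determinant has modulus $|e||D|/\rho$, which is bounded below by (D), so its inverse is bounded. Write $c=\psi e+c^\perp$ with $c^\perp\in e^\perp$. Then \eqref{match} gives $\rho|\psi|+|c^\perp|\le C\cH$, and so
\[
\|W[c]\|_Z\le C|\psi|+C|c^\perp|/\rho\le C\cH/\rho.\qedhere
\]
\end{proof}

\subsection{Derivative sources}

\begin{proposition}\label{der}
If $h=F'$ with $F\in W^{1,1}(\RR)$ in Proposition \ref{res}, then $\|u\|_Z\le C\gamma\|F\|_{W^{1,1}}$.
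\end{proposition}

\begin{proof}
It suffices to find $V$ with
\begin{equation}\label{aux}
-\cL_0V=F',\qquad\|V\|_{L^1}+\|V\|_Z\le C\|F\|_{W^{1,1}}.
\end{equation}
Indeed, then $(\lambda-\cL_\txi)(u-V)=(\cL_\txi-\cL_0-\lambda)V$. The operator on the right has norm $O(\rho)$ on $L^1$, so Proposition \ref{res} applies to $u-V$.

We solve the integrated system
\begin{equation}\label{int}
A_1V-Lw'=F,\qquad-w''+w=BV,
\end{equation}
which implies $-\cL_0V=F'$. For $x\ne0$ we may eliminate $V$ to get
\begin{equation}\label{scalar}
-w''-\kappa w'+w=BA_1^{-1}F,\qquad\kappa=BA_1^{-1}L\in\RR.
\end{equation}
The limiting characteristic roots are given by \eqref{fast} and have opposite signs. By conjugation, on each half-line $\pm x\ge\ell$ there is a solution with $\|w\|_{W^{2,1}}\le C\|F\|_{L^1}$, and the decaying homogeneous solutions form a line. So Cauchy data at $\pm\ell$ give a solution in $W^{2,1}$ exactly when they satisfy one affine condition.

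By Lemma \ref{sing}, the solutions $(V,w,w')$ of \eqref{ode} on $I$ with $\zeta=0$ and $h=F'$ form an affine space of dimension $n+3$. For each of them, $A_1V-Lw'-F$ is a constant vector. We ask that this vector vanish and that the two conditions at $\pm\ell$ hold. These are $n+2$ linear equations in $n+3$ unknowns. Their matrix is independent of $F$, and their right side is $O(\|F\|_{W^{1,1}})$.

An element of the kernel extends to a $C^1$ function $w$ that tends to zero at $\pm\infty$ and solves \eqref{scalar} with $F=0$ for $x\ne0$. Its real and imaginary parts have no positive maximum or negative minimum at any $x\ne0$. Hence $w(0)=0$ forces $w=0$, and then $V=0$. The kernel thus has dimension at most one, and the matrix is onto. A fixed right inverse gives a solution of \eqref{int} satisfying \eqref{aux}.
\end{proof}

\subsection{The glancing factor}
The function $\gamma$ may be large at glancing frequencies, but it is bounded on average.

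\begin{proposition}\label{glance}
There is $r_0\in(0,1]$ such that, for $0<r\le r_0$ and all $\txi$,
\[
\int_{\{\tau\in\RR:\ r/2<|(\tau,\txi)|\le r\}}\gamma(i\tau,\txi)\,d\tau\le Cr.
\]
\end{proposition}

\begin{proof}
Fix $\txi$ and an end state. Let $\lambda=i\tau$, $\A=\A_\pm(\zeta)$ and $\chi=\det(\mu-\A)$. Up to sign, $G_\pm(x)$ is the sum of the residues of $e^{\mu x}(\mu-\A)^{-1}$ in the half-plane $x\re\mu<0$. The fast eigenvalues contribute $O(1)$. Since $\A_\pm(0)$ is diagonalizable, the other $n$ eigenvalues satisfy $|\mu|\le K\rho$ for some constant $K$. For $|\mu|\le2K\rho$, the matrix $\mu-\A$ is within $O(\rho)$ of a matrix of rank two, so
\begin{equation}\label{adj}
|\adj(\mu-\A)|\le C\rho^{n-1}.
\end{equation}

\emph{Step 1: eigenvalues near the imaginary axis.} Put $\sigma=|\txi|^2-\mu^2$. Eliminating $w$ and $y$ gives
\[
(\det A_1)\chi=-(1+\sigma)\det\Big(\lambda+\mu A_1+iA^\txi+\frac\sigma{1+\sigma}LB\Big).
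\]
This polynomial is $-\chi_0$ plus terms of degree at least $n+1$ in $(\mu,\lambda,\txi)$, where $\chi_0=\det(\lambda+\mu A_1+iA^\txi)$ is homogeneous of degree $n$.

For imaginary $\mu$ and $\rho=1$, the functions $\chi_0$ and $\partial_\lambda\chi_0$ have no common zero. This follows from Lemma \ref{rankone} if $(\mu,\txi)\ne0$, and from $\chi_0=\lambda^n$ otherwise. By compactness and homogeneity, there are $c,\delta>0$ such that
\[
|\chi_0|+\rho|\partial_\lambda\chi_0|\ge c\rho^n\qquad\text{for }|\re\mu|\le\delta\rho,\quad|\mu|\le K\rho.
\]
Call an eigenvalue in this region \emph{nearly imaginary}. At such an eigenvalue $\chi_0=O(\rho^{n+1})$. So for small $\rho$,
\begin{equation}\label{dlam}
|\partial_\lambda\chi|\ge c'\rho^{n-1}.
\end{equation}
Near such a point, the set $\{\chi=0\}\subset\CC^2$ is therefore the graph of a holomorphic function $\lambda(\mu)$, which is nonconstant because $\chi$ is monic in $\mu$. Multiple eigenvalues are critical points of this function, so they are isolated on $\{\chi=0\}$. Hence, for all but countably many $\tau$, every nearly imaginary eigenvalue is simple. By \eqref{adj} and \eqref{dlam}, its spectral projection satisfies
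\begin{equation}\label{speed}
\Big|\frac{\adj(\mu-\A)}{\partial_\mu\chi}\Big|\le C\Big|\frac{\partial_\lambda\chi}{\partial_\mu\chi}\Big|=C\Big|\frac{d\mu}{d\tau}\Big|.
\end{equation}

\emph{Step 2: the other small eigenvalues.} By the pigeonhole principle, there is $\delta'\in[\delta/2,\delta]$, depending on $\tau$, such that the lines $\re\mu=\pm\delta'\rho$ stay at distance at least $\rho/C$ from the spectrum. The boundaries of the two regions $\{\pm\re\mu>\delta'\rho,\ |\mu|<2K\rho\}$ have length $O(\rho)$. On them $|\chi|\ge\rho^n/C$, so $(\mu-\A)^{-1}=O(\rho^{-1})$ by \eqref{adj}. The eigenvalues inside these regions thus contribute $O(1)$ to $G_\pm$. With \eqref{speed} we obtain, for almost every $\tau$,
\begin{equation}\label{supG}
\sup_x|G_\pm(x,\zeta)|\le C+C\sum_{\mu\text{ nearly imaginary}}\Big|\frac{d\mu}{d\tau}\Big|.
\end{equation}

\emph{Step 3: length.} The integral in $\tau$ of the last sum is at most $\int_\Sigma|d\re\mu|+\int_\Sigma|d\im\mu|$, where $\Sigma$ is the smooth real curve
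\[
\Sigma=\{(\tau,\mu)\in\RR\times\CC:\ \chi=0,\ \partial_\mu\chi\ne0,\ |\mu|<2Kr\}.
\]
By change of variables, $\int_\Sigma|d\re\mu|=\int_{-2Kr}^{2Kr}N(b)\,db$, where $N(b)$ counts the points of $\Sigma$ with $\re\mu=b$ and $d\re\mu/d\tau\ne0$. These points solve $\re\chi=\im\chi=0$, two polynomial equations of degree at most $n+2$ in the real unknowns $(\tau,\im\mu)$. The Jacobian of this system has modulus $|\partial_\mu\chi|^2|d\re\mu/d\tau|\ne0$. By B\'ezout's theorem there are at most $(n+2)^2$ such nondegenerate solutions. Thus $\int_\Sigma|d\re\mu|\le Cr$, and $\im\mu$ is treated in the same way. Integrating \eqref{supG} proves the proposition.
\end{proof}

\section{Damping estimates}\label{s:damp}

The smallness of $U'$ is used here. The linear and nonlinear estimates both follow from one inequality.

\begin{lemma}\label{coercive}
There are $\eps_0,\theta_0,C>0$ and a self-adjoint Fourier multiplier $\cK$, determined by the system at $u_+$, with the following property. If $\|\mathsf u-u_+\|_{W^{1,\infty}}\le\eps_0$, then $\cS=A_0(\mathsf u)+\cK$ is bounded and uniformly positive on $L^2(\RR^d)$, and the operator $\cP=\sum_jdf_j(\mathsf u)\partial_j+L\,dg(\mathsf u)$ satisfies
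\[
\re\langle\cS\cP v,v\rangle\ge\theta_0\|v\|_{L^2}^2-C\|v\|_{H^{-1}}^2,\qquad v\in H^1.
\]
When $\mathsf u=U(x_1)$, the same holds after Fourier transform in $\tilde x$, uniformly in $\txi$.
\end{lemma}

\begin{proof}
Evaluate $A_0$, $A(\xi)$ and $B$ at $u_+$, with $A_0L=B^\top$. Let $r_j(\xi)$ be a real $A_0$-orthonormal eigenbasis of $A(\xi)$. Its eigenvalues $a_j(\xi)$ are distinct by Lemma \ref{rankone}. For $|\xi|\ge\Lambda$, define the Hermitian matrix $\cK(\xi)$ by
\[
r_j^\top\cK r_j=0,\qquad r_j^\top\cK r_k=\frac{2i(Br_j)(Br_k)}{a_k-a_j}\quad(j\ne k),
\]
and put $\cK(\xi)=0$ for $|\xi|<\Lambda$. Then $|\cK(\xi)|\le C/|\xi|$, so $\cS$ is positive once $\Lambda$ is fixed large enough.

For $|\xi|\ge\Lambda$, the Hermitian part of $i\cK A(\xi)+B^\top B$ is diagonal in the basis $r_j$. Its entries $(Br_j)^2$ are bounded below by (A2). For $|\xi|<\Lambda$ it is nonnegative. So for all $\xi$ it is at least $2\theta_0-C(1+|\xi|^2)^{-1}$.

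It remains to bound the errors. By (A1) and an integration by parts,
\[
\re\langle A_0(\mathsf u)\cP v,v\rangle=\|Bv\|_{L^2}^2+O(\eps_0)\|v\|_{L^2}^2.
\]
Since $\cK$ maps $L^2$ to $H^1$, another integration by parts gives
\[
\langle\cP v,\cK v\rangle=\Big\langle\sum_jdf_j(u_+)\partial_jv,\cK v\Big\rangle+O(\eps_0)\|v\|_{L^2}^2+O\big(\|v\|_{L^2}\|v\|_{H^{-1}}\big).
\]
Add these and apply Plancherel's and Young's inequalities. For fixed $\txi$, the proof is the same with $\partial_j$ replaced by $i\xi_j$ for $j\ge2$.
\end{proof}

For functions of $x_1$, let $\|u\|_{\hat H^k}=\|(1+|\txi|^2-\partial_{x_1}^2)^{k/2}u\|_{L^2(\RR)}$. With $\mathsf u=U$, the inner product
\[
(u,z)_*=\langle\cS u',z'\rangle+(1+|\txi|^2)\langle\cS u,z\rangle
\]
defines a norm equivalent to that of $\hat H^1$, uniformly in $\txi$.

\begin{proposition}\label{lindamp}
There is $\theta_1>0$ such that, for all $\txi$ and all $u\in H^2(\RR)$,
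\[
\re(\cL_\txi u,u)_*\le-\theta_1\|u\|_*^2+C\|u\|_{L^2}^2.
\]
\end{proposition}

\begin{proof}
We have $\cL_\txi u=-\cP u-A_1'u+Lw$ with $\|w\|_{\hat H^1}\le C\|u\|_{L^2}$. Apply $\partial_{x_1}$ or $(1+|\txi|^2)^{1/2}$ to this identity, and let $v$ be the result of applying the same operator to $u$. We obtain $-\cP v$ plus a remainder of norm at most $C_0\eps\|u\|_{\hat H^1}+C\|u\|_{L^2}$, where $C_0$ does not depend on the profile. Since $\|v\|_{\hat H^{-1}}\le\|u\|_{L^2}$, Lemma \ref{coercive} gives the claim for small $\eps$.
\end{proof}

\begin{proposition}\label{nldamp}
There are $\delta_0,\theta>0$ such that a solution $u\in C([0,T];H^s)$ of \eqref{pert} with $\|u\|_{H^s}\le\delta_0$ satisfies
\[
\|u(t)\|_{H^s}^2\le Ce^{-\theta t}\|u(0)\|_{H^s}^2+C\int_0^te^{-\theta(t-t')}\|u(t')\|_{L^2}^2\,dt'.
\]
\end{proposition}

\begin{proof}
Take $\mathsf u=U+u$ in Lemma \ref{coercive}. For $|\alpha|=s$, apply $\partial^\alpha$ to \eqref{pert} and expand by the chain rule. This gives $(\partial_t+\cP)\partial^\alpha u=h_\alpha$, where $h_\alpha$ consists of the following terms.
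\begin{itemize}
\item Terms with no derivative of $u$. They are $O(|u|)$, by (H0) and \eqref{profile}.
\item Terms with one differentiated factor of $u$, of order at most $s$. If the order is $s$, the coefficient is a multiple of $d^2f_j(\mathsf u)U'=O(\eps)$.
\item Terms with two or more differentiated factors of $u$, of total order at most $s+1$. They are $O(\|u\|_{H^s}^2)$ in $L^2$ by the Gagliardo--Nirenberg inequality, since $s>d/2+1$.
\item The term containing $(1-\Delta)^{-1}$, which is $O(\|u\|_{H^{s-1}})$ in $L^2$.
\end{itemize}
Thus, with $C_0$ independent of the profile,
\[
\|h_\alpha\|_{L^2}\le(C_0\eps+C\delta_0)\|u\|_{H^s}+C\|u\|_{H^{s-1}}.
\]
Also $\|\partial_tA_0(\mathsf u)\|_{L^\infty}\le C\delta_0$ and $\|u_t\|_{L^2}\le C\|u\|_{H^1}$. The energy
\[
\cE=\|u\|_{L^2}^2+\sum_{|\alpha|=s}\langle\cS\partial^\alpha u,\partial^\alpha u\rangle
\]
is equivalent to $\|u\|_{H^s}^2$. For small $\eps$ and $\delta_0$, Lemma \ref{coercive} gives $\cE'\le-2\theta\cE+C\|u\|_{H^{s-1}}^2$; the computation is justified by Friedrichs mollifiers. By interpolation, $\cE'\le-\theta\cE+C\|u\|_{L^2}^2$, and Gronwall's inequality finishes the proof.
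\end{proof}

\section{Solution operator estimates}\label{s:sg}

From now on a hat denotes the Fourier transform in $\tilde x$. For $\nu=1,2$, set
\[
\|u\|_{X_\nu}=\Big\|\,\|\hat u(\cdot,\txi)\|_{\hat H^1}\Big\|_{L^\nu(d\txi)}.
\]
Then $X_2=H^1(\RR^d)$. The $X_1$ norm dominates the $L^1$ norm of the full Fourier transform of $u$, and hence $\|u\|_{L^\infty}$. Since $s-3>(d-1)/2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{embed}
\|h\|_{X_\nu}\le\Big\|\,\|\hat h(\cdot,\txi)\|_{\hat H^2}\Big\|_{L^\nu(d\txi)}\le C\|h\|_{H^{s-1}}.
\end{equation}

\begin{proposition}\label{semigroup}
For $\nu=1,2$, $1\le j\le d$ and $t\ge0$,
\begin{align*}
\|e^{t\cL}h\|_{X_\nu}&\le C(1+t)^{-\frac{d-1}{2\nu}}\|h\|_{L^1\cap H^{s-1}},\\
\|e^{t\cL}\partial_jF\|_{X_\nu}&\le C(1+t)^{-\frac{d-1}{2\nu}-\frac12}\|F\|_{W^{1,1}\cap H^s}.
\end{align*}
\end{proposition}

The proof occupies the next three subsections. Being a bounded perturbation of a symmetrizable hyperbolic operator, $\cL_\txi$ generates a $C^0$ semigroup on $H^1(\RR)$ and on $H^2(\RR)$. So $H^2$ is a core for the generator on $H^1$, and Proposition \ref{lindamp} holds on its whole domain. We fix $\txi\ne0$ and write $\cR(\lambda)=(\lambda-\cL_\txi)^{-1}$. All constants are independent of $\txi$.

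\subsection{The resolvent set}
Let $\re\lambda\ge0$, let $u$ be in the domain, and let $h=(\lambda-\cL_\txi)u$. Proposition \ref{lindamp} and the equation itself give, respectively,
\begin{equation}\label{hf}
\|u\|_{\hat H^1}\le C\big(\|h\|_{\hat H^1}+\|u\|_{L^2}\big),\qquad\rho\|u\|_{L^2}\le C\big(\|h\|_{L^2}+\|u\|_{\hat H^1}\big).
\end{equation}
Hence $\|u\|_{\hat H^1}\le C\|h\|_{\hat H^1}$ for $\rho\ge R$, if $R$ is large. We now fix this $R$, and with it $I$ and $Z$. For every $\delta>0$,
\begin{equation}\label{nash}
\|u\|_{L^2}\le\delta\|u\|_{\hat H^1}+C_\delta\|u\|_Z,\qquad\|u\|_Z\le C\|u\|_{L^2},
\end{equation}
because $\|u\|_{L^2(I)}^2\le\|u\|_{L^\infty}\|u\|_{L^1(I)}$. Using Proposition \ref{res} for $\rho\le R$, we obtain
\begin{equation}\label{all}
\|u\|_{\hat H^1}\le C(1+\rho^{-2})\|h\|_{\hat H^1}\qquad\text{for all }\re\lambda\ge0.
\end{equation}
Large real $\lambda$ lie in the resolvent set, and the resolvent norm blows up at the boundary of that set. So \eqref{all} shows that it contains the whole half-plane $\re\lambda\ge0$.

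From here on let $\rho=|(\tau,\txi)|$, where $\tau=\im\lambda$. For small $\theta>0$, a Neumann series about $i\tau$ extends $\cR(\lambda)$, with the bound \eqref{all}, up to the contour
\[
\Gamma:\quad\lambda=i\tau-\theta\min(\rho^2,r_0^2),\qquad\tau\in\RR.
\]
On the part of $\Gamma$ where $\rho\le r_0$, we have $\cR(\lambda)h=\cR(i\tau)h+\theta\rho^2\cR(i\tau)\cR(\lambda)h$. By the first bound of Proposition \ref{res}, the last term can be absorbed in $Z$ if $\theta$ is small. Thus
\begin{equation}\label{shift}
\|\cR(\lambda)h\|_Z\le2\|\cR(i\tau)h\|_Z.
\end{equation}
We also take $\theta$ so small that $\theta_2:=\theta r_0^2<\frac12\min(1,\theta_1)$.

\subsection{The contour integral}
Let $h\in H^2(\RR)$ and $k=(\cL_\txi+1)h$, so that $\|k\|_{\hat H^1}\le C\|h\|_{\hat H^2}$. We have
\[
\cR(\lambda)h-\frac h{\lambda+1}=\frac{\cR(\lambda)k}{\lambda+1}.
\]
By \eqref{all} and the equation, this has $L^2$ norm at most $C(1+|\lambda|)^{-2}\|h\|_{\hat H^2}$ when $\rho\ge r_0$, on and to the right of $\Gamma$. Laplace inversion and Cauchy's theorem therefore give
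\[
e^{t\cL_\txi}h=e^{-t}h+\frac1{2\pi i}\int_\Gamma e^{\lambda t}\Big(\cR(\lambda)h-\frac h{\lambda+1}\Big)d\lambda.
\]
The part $\rho\ge r_0$ lies on $\re\lambda=-\theta_2$ and contributes $O(e^{-\theta_2t})\|h\|_{\hat H^2}$. On the remaining arc, the term $h/(\lambda+1)$ contributes no more, since its path can be moved to $\re\lambda=-\theta_2$. With \eqref{shift}, we find
\begin{equation}\label{contour}
\|e^{t\cL_\txi}h\|_Z\le Ce^{-\theta_2t}\|h\|_{\hat H^2}+C\int_{\rho\le r_0}e^{-\theta\rho^2t}\|\cR(i\tau)h\|_Z\,d\tau.
\end{equation}

\subsection{Proof of Proposition \ref{semigroup}}
In the first case of the proposition, put $b=0$ and $M=\|h\|_{L^1}$. In the second, put $h=\partial_jF$, $b=1$ and $M=\|F\|_{W^{1,1}}$. In both cases
\[
\|\cR(i\tau)\hat h(\cdot,\txi)\|_Z\le CM\gamma\rho^{b-1}.
\]
This follows from Proposition \ref{res} if $b=0$, from Proposition \ref{der} if $b=1$ and $j=1$, and from Proposition \ref{res} with $|\xi_j|\le\rho$ if $b=1$ and $j\ge2$.

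Split the integral in \eqref{contour} into the shells $r/2<\rho\le r$, with $r\in\{r_0,r_0/2,r_0/4,\dots\}$. Such a shell is empty unless $r\ge|\txi|$. By Proposition \ref{glance}, $u(t)=e^{t\cL_\txi}\hat h(\cdot,\txi)$ satisfies
\[
\|u(t)\|_Z\le\omega(t):=Ce^{-\theta_2t}\|\hat h(\cdot,\txi)\|_{\hat H^2}+CM\sum_{r\ge|\txi|}r^be^{-\theta r^2t/4}.
\]
By Proposition \ref{lindamp} and \eqref{nash},
\[
\frac d{dt}\|u\|_*^2\le-\theta_1\|u\|_*^2+C\omega(t)^2.
\]
We have $\omega(t')\le e^{\theta_2(t-t')}\omega(t)$ for $t'\le t$, and $2\theta_2<\theta_1$. So Gronwall's inequality gives $\|u(t)\|_{\hat H^1}\le C\omega(t)$.

Finally, take the $L^\nu$ norm in $\txi$. The first term of $\omega$ is controlled by \eqref{embed}, and the second by
\[
CM\sum_rr^{b+\frac{d-1}\nu}e^{-\theta r^2t/4}\le CM(1+t)^{-\frac b2-\frac{d-1}{2\nu}}.
\]
This proves the proposition. \qed

\section{Nonlinear analysis}\label{s:nl}

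For $\phi=f_j$ or $\phi=g$, let
\[
R_\phi=\phi(U+u)-\phi(U)-d\phi(U)u=\int_0^1(1-\sigma)\,d^2\phi(U+\sigma u)(u,u)\,d\sigma.
\]
Equation \eqref{pert} becomes
\[
u_t-\cL u=\sum_j\partial_jN_j,\qquad N_j=-R_{f_j}+L\,\partial_j(1-\Delta)^{-1}R_g.
\]
By (H0), $d^2\phi\in W^{s,\infty}_{\rm loc}$. Also, the kernel of $\partial_j(1-\Delta)^{-1}$ is integrable. The Cauchy--Schwarz and Moser inequalities thus give, for $\|u\|_{H^s}\le\delta_0$,
\begin{equation}\label{quad}
\|R_g\|_{H^s}+\|N_j\|_{W^{1,1}\cap H^s}\le C\|u\|_{H^s}^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Equation \eqref{pert} is symmetrizable hyperbolic, with a nonlocal term of order zero. Since $s>d/2+1$, the standard local theory \cite{Ka} gives a unique solution $u\in C([0,T);H^s)$, which continues as long as $\|u\|_{H^s}\le\delta_0$. Put
\[
\cN(t)=\sup_{0\le t'\le t}(1+t')^{\frac{d-1}4}\|u(t')\|_{H^s},\qquad b_\nu=\frac{d-1}{2\nu}.
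\]
While $\cN(t)\le\delta_0$, Duhamel's formula, Proposition \ref{semigroup} and \eqref{quad} give
\begin{equation}\label{duhamel}
\|u(t)\|_{X_\nu}\le CE_0(1+t)^{-b_\nu}+C\cN(t)^2\int_0^t(1+t-t')^{-b_\nu-\frac12}(1+t')^{-\frac{d-1}2}\,dt'.
\end{equation}
Since $d\ge2$, the integral over $[0,t/2]$ is $O((1+t)^{-b_\nu})$. The integral over $[t/2,t]$ is at most
\begin{equation}\label{tail}
C(1+t)^{-\frac{d-1}2}\int_0^t(1+t')^{-b_\nu-\frac12}\,dt'.
\end{equation}

Take $\nu=2$. As $b_2\ge\frac14$, the quantity \eqref{tail} is at most $C(1+t)^{\frac14-\frac{d-1}2}\le C(1+t)^{-b_2}$. Hence
\[
\|u(t)\|_{L^2}\le C\big(E_0+\cN(t)^2\big)(1+t)^{-\frac{d-1}4},
\]
and Proposition \ref{nldamp} yields $\cN(t)\le C(E_0+\cN(t)^2)$. The function $\cN$ is continuous and $\cN(0)\le E_0$. For small $E_0$ it follows that the solution is global and that $\cN(t)\le CE_0$. Together with \eqref{q}, this proves \eqref{mainHs}.

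Take $\nu=1$. The integral in \eqref{tail} is bounded if $d\ge3$, and equals $\log(1+t)$ if $d=2$. So
\[
\|u(t)\|_{X_1}\le CE_0(1+t)^{-\frac{d-1}2},
\]
with an additional factor $\log(2+t)$ if $d=2$. The same bound holds for $g(U+u)-g(U)=Bu+R_g$. Indeed, multiplication by $B(x_1)$ is bounded on $X_1$, and $\|R_g\|_{X_1}\le C\|u\|_{H^s}^2$ by \eqref{embed} and \eqref{quad}.

The $X_1$ norm controls the $L^1$ norm of the Fourier transform, and the symbols of $\nabla(1-\Delta)^{-1}$ and $\nabla^2(1-\Delta)^{-1}$ are bounded. By \eqref{q}, we obtain \eqref{mainLp} for $p=\infty$. Interpolation with \eqref{mainHs} gives it for all $2\le p\le\infty$.
\end{proof}

\end{document}
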